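\documentclass[10pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\sTr}{\mathrm{sTr}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vac}{|0\rangle}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\pf}{\medskip\noindent Proof. }
\newcommand{\done}{\hspace{0.5cm}$\square$\medskip}

\title{A block decomposition of the supercharge\\ for a decomposable Dixmier-Douady class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Harju and Mickelsson used a family of supercharges to construct twisted K-theory classes on the product of a circle and a compact manifold. We give a short proof of their results. The supercharge is a direct sum of Hermitian matrices, and over one period of the circle only a single $1\times1$ block becomes singular. The Fredholm property, the K-theory class and the superconnection character can all be read off from this. The class is the push-forward of the vacuum bundle in integral K-theory. The character is found in closed form, which shows that at finite time its integrality requires a boundary term.

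\medskip\noindent MSC: 19L50, 53C08, 81T70
\end{abstract}

\section{Introduction}

A class $\sigma\in H^3(X,\Z)$ twists the K-theory of a compact space $X$. The theory goes back to \cite{DK} for torsion classes and to \cite{Ro} in general. Its cycles are Fredholm families on a projective Hilbert bundle, and they are seldom easy to write down. On compact Lie groups they are supplied by the Dirac operators of loop groups \cite{Mi}, \cite{FHT3}.

Here $X=\T\times M$, where $\T=\R/\Z$ has coordinate $y$ and $M$ is a compact manifold. The twist $\sigma$ is the cup product of a generator of $H^1(\T,\Z)$ with the Chern class of a line bundle $\lambda$ on $M$. Such twists occur in \cite{RR}, and their index theory is developed in \cite{MMS}. To each vector bundle $\xi$ on $M$, Harju and Mickelsson \cite{HM} attach a family of supercharges $Q$. They state three theorems, in paragraphs 4.1, 4.2 and 6.2 of the arXiv version. The first is that $Q$ defines a class in $K^1(X,\sigma)$. The second is that $K^*(X,\sigma)$ is an extension of
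\begin{equation}\label{ext}
\{x\in K^*(M):\lambda x=x\}\qquad\text{by}\qquad K^{*-1}(M)/(1-\lambda)K^{*-1}(M).
\end{equation}
The third is that the superconnection character of $Q$ equals $dy\wedge\ch(\xi)$ modulo multiples of $1-\ch(\lambda)$. Harju later proved nontriviality of the class by means of spectral sections \cite{H1}, and computed its character in twisted cohomology \cite{H2}. Both sequels build on the analysis in \cite{HM}.

We treat all three theorems without using any result of these papers. Section 2 recalls the projective bundle. In Section 3 we split $Q$ into finite matrices. Differentiating these matrices replaces the resolvent estimates and the strong continuity argument of \cite{HM}. Cutting the circle at one point then gives \eqref{ext}, together with the formula $[Q]=i_![\xi]$. This formula determines the class including all torsion, so the differential K-theory and the Riemann-Roch theorem used in \cite{HM} to detect torsion are not needed. In Section 4 the blocks give the character as a sum of Gaussians, with no Volterra series and no distributional limit.

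The third theorem needs a correction. At finite time, the plain pull-back of the character form to $X$ need not have a rational class, as we show in 4.3. We prove the statement for that pull-back with real coefficients. We also prove the integral statement, for every time, once the boundary term of the transgression formula is included. This term tends to zero at infinite time.

The construction and the formula for $Q^2$ are those of \cite{HM}, and the ingredients of the proof are classical. The dimension count in 3.1 is the usual proof of the boson-fermion correspondence \cite{KR}, and the cancellation of traces is that of McKean and Singer \cite{MS}. Freed, Hopkins and Teleman relate the loop group of a torus to a spectral flow family representing the push-forward of a point \cite[\S3]{FHT3}; our formula for $[Q]$ is a version of this with parameters in $M$. The exact sequence in 3.3 is the familiar one for a mapping torus, a one-cut form of the Mayer-Vietoris argument in \cite{HM}.

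\head{Conventions.} We use the Fredholm model of twisted K-theory \cite{AtSe}, and only its formal properties.

An element of $K^1(X,\sigma)$ is defined by any compatible collection of norm continuous local families of self-adjoint operators $A$, with $1-A^2$ compact and with both $\pm1$ in the essential spectrum. If $A$ is invertible over a closed subspace, it defines a relative class. The groups satisfy excision and have natural long exact sequences of pairs (see also \cite{FHT1}). They depend only on the scalar cocycle of the lifted transition functions. Writing the projective bundle as $\mathbf P(E)$ for a Hilbert bundle $E$ identifies them with ordinary K-groups.

In ordinary K-theory, a family with $\|A\|\le1$, and with $A^2=1$ over the subspace, has the same relative class as the unitary family $-\exp(\pi iA)$ \cite{AtSi}. For $I=[-\frac12,\frac12]$, the suspension isomorphism $K^0(M)\simeq K^1(I\times M,\partial I\times M)$ sends $[\xi]$ to the loop $-e^{2\pi iy}1_\xi$.

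\section{The projective Fock bundle}

\head{2.1.} The Fock space $\mathcal F$ has an orthonormal basis of wedges $u_{j_1}\wedge u_{j_2}\wedge\cdots$, where $j_1>j_2>\cdots$ are integers and $j_i=k-i$ for large $i$. The integer $k$ is the charge. We write $N$ for the charge operator, $\mathcal F^{(k)}$ for its eigenspaces, and $\vac=u_{-1}\wedge u_{-2}\wedge\cdots$. Let $a_j^*$ be exterior multiplication by $u_j$, let $a_j$ be its adjoint, and let $S$ be the unitary that raises every index by one. Put
\[
e_0=N,\qquad e_n=\sum_{j\in\Z}a_{j+n}^*a_j\quad(n\neq0).
\]
The sum is finite on each wedge. On the span of the wedges $e_n^*=e_{-n}$, the $e_n$ with $n\ne0$ commute with $N$ and $S$, and $SNS^{-1}=N-1$.

The spinor space $\mathcal H_s$ is generated from a unit vector $\eta_0$ by operators $\psi_n$, $n\in\Z$, with
\[
\psi_n\psi_l+\psi_l\psi_n=2\delta_{n,-l},\qquad \psi_n^*=\psi_{-n},\qquad \psi_0\eta_0=\eta_0,\qquad\psi_n\eta_0=0\quad(n<0).
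\]
It has an orthogonal basis $\eta_\nu=\psi_{\nu_1}\cdots\psi_{\nu_r}\eta_0$, indexed by partitions $\nu$ into distinct parts. For $n>0$, the operator $\psi_n\psi_{-n}$ multiplies $\eta_\nu$ by $2$ if $n$ is a part of $\nu$, and by $0$ otherwise. On $\mathcal H_s\otimes\mathcal F$ the $\psi_n$ commute with the operators of $\mathcal F$.

\head{2.2.} Give $\lambda$ and $\xi\neq0$ Hermitian metrics, and form the Hilbert bundle
\[
E=\bigoplus_{k\in\Z}\mathcal H_s\otimes\mathcal F^{(k)}\otimes\lambda^{k}\otimes\xi
\]
over $M$. The shift is a unitary isomorphism $S:E\otimes\lambda\to E$, so it acts on $\mathbf P(E)$. Identifying $(y,v)$ with $(y-1,Sv)$ in $\R\times\mathbf P(E)$ gives a projective bundle over $X$. An operator family on this bundle is a family $A_y$ on $E$, $y\in\R$, such that
\begin{equation}\label{glue}
A_{y-1}=S(A_y\otimes1_\lambda)S^{-1}.
\end{equation}

To find the Dixmier-Douady class, cover $X$ by open sets $U_a$ carrying real lifts $y_a$ of $y$ and unitary frames of $\lambda$ and $\xi$. Let $h_{ab}$ and $g^\xi_{ab}$ be the transition functions of these frames, and put $n_{ab}=y_b-y_a$. The transition functions of the projective bundle lift to $g_{ab}=h_{ab}^NS^{n_{ab}}\otimes g^\xi_{ab}$, which are those of \cite{HM} up to scalars. Since $SNS^{-1}=N-1$,
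\[
g_{ab}\,g_{bc}=h_{bc}^{-n_{ab}}\,g_{ac}.
\]
This cocycle does not involve $\xi$. It is the \v Cech cup product of $(-n_{ab})$, which generates $H^1(\T,\Z)$, with the cocycle of $\lambda$. Hence it represents $\sigma$. (The sign of $\sigma$ is a convention, reversed by reflecting the circle.)

\section{Twisted K-theory classes on $\T\times M$}

\head{3.1.} The supercharge is
\[
Q_y=\sum_{n\in\Z}\psi_ne_{-n}+y\psi_0=D+(N+y)\psi_0,\qquad D=\sum_{n>0}D_n,\quad D_n=\psi_ne_{-n}+\psi_{-n}e_n.
\]

\head{Proposition.} \textit{The space $\mathcal H_s\otimes\mathcal F$ is an orthogonal sum of finite dimensional blocks $W_{m,k}$, for $m\ge0$ and $k\in\Z$, each invariant under $D$ and $\psi_0$. On $W_{m,k}$,}
\begin{equation}\label{block}
N=k,\qquad Q_y^2=2m+(k+y)^2,\qquad\Tr\,\psi_0=\delta_{m,0}.
\end{equation}
\textit{The block $W_{0,k}$ is the line through $\eta_0\otimes S^k\vac$, and $Q_y=k+y$ on it. Moreover $\sum_m\dim W_{m,k}\,q^m=\prod_{n>0}\frac{1+q^n}{1-q^n}$, which converges for $|q|<1$.}

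\pf The wedges of charge zero are $u_{\mu_1-1}\wedge u_{\mu_2-2}\wedge\cdots$, where $\mu$ is a partition. Let $\mathcal F_d$ be the span of those with $|\mu|=d$, and let $\mathcal F_d=0$ for $d<0$. Then $e_n\mathcal F_d\subset\mathcal F_{d+n}$.

For nonzero $n$ and $l$ we have
\begin{equation}\label{ccr}
[e_{-n},e_l]=n\,\delta_{n,l}.
\end{equation}
Indeed, the identity $[e_n,a_j^*]=a_{j+n}^*$ and its adjoint show that the left side commutes with all $a_j^*$ and $a_j$. It is diagonal in the wedge basis because it commutes with the $a_j^*a_j$, and it is scalar because the $a_j^*$ and $a_j$ connect any two wedges. Its vacuum expectation vanishes for $n\neq l$ by the grading. For $n=l>0$ it is $\|e_n\vac\|^2=n$, since $e_n\vac$ is a signed sum of $n$ distinct wedges.

For a partition $\mu$ with $r_n$ parts equal to $n$, put $v_\mu=\prod_{n>0}e_n^{r_n}\vac$. By \eqref{ccr}, $\|e_nv\|^2\geq n\|v\|^2$ for $n>0$, so $v_\mu\neq0$. Also by \eqref{ccr}, $e_ne_{-n}v_\mu=nr_nv_\mu$. Different partitions thus give different joint eigenvalues. The $v_\mu$ with $|\mu|=d$ are therefore independent, and by counting they form a basis of $\mathcal F_d$.

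Let $W_{m,0}$ be the span of the vectors $\eta_\nu\otimes v_\mu$ with $|\nu|+|\mu|=m$. It is preserved by $\psi_0$ and by each $D_n$, and $D_n$ vanishes on it for $n>m$. The $D_n$ anticommute with one another and with $\psi_0$, and \eqref{ccr} gives
\[
D_n^2=n\,\psi_n\psi_{-n}+2e_ne_{-n}.
\]
Summing over $n$, we find that $D^2$ multiplies $\eta_\nu\otimes v_\mu$ by $2|\nu|+2|\mu|=2m$. For $m>0$, the invertible operator $D$ conjugates $\psi_0$ to $-\psi_0$, so $\Tr\,\psi_0=0$. For $m=0$ we have $D=0$ and $\psi_0=1$.

Finally put $W_{m,k}=S^kW_{m,0}$. As $S$ commutes with $D$ and $\psi_0$, the same relations hold there. The dimension formula counts the pairs $(\nu,\mu)$.\done

\head{3.2.} Being a direct sum of Hermitian matrices, $Q_y$ is essentially self-adjoint on the algebraic sum of the blocks. It commutes with the transition functions of $E$, so it acts on $E$. It satisfies \eqref{glue} because $SNS^{-1}=N-1$.

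\head{Theorem.} \textit{The family $F_y=Q_y(1+Q_y^2)^{-1/2}$ defines a class $[Q_\xi]\in K^1(X,\sigma)$.}

\pf In the local frames $F$ depends only on $y$. On $W_{m,k}$ put $u=k+y$ and $r=(1+2m+u^2)^{1/2}$. Then
\[
F_y=\frac{D+u\psi_0}{r},\qquad 1-F_y^2=\frac1{r^2},\qquad \|\partial_yF_y\|=\Big\|\frac{\psi_0}{r}-\frac{uF_y}{r^2}\Big\|\le2.
\]
The bound is the same for all blocks, so $F_y$ is norm continuous. Only finitely many blocks have $r$ below a given value, so $1-F_y^2$ is compact. The eigenvalues on the lines $W_{0,k}$ tend to $\pm1$ as $k\to\pm\infty$, so both signs occur in the essential spectrum.\done

\head{3.3.} Let $M'=\{\frac12\}\times M\subset X$. The map $I\times M\to X$ glues the two ends of the cylinder to $M'$, and $E$ trivializes the twist on $I\times M$. Excision and suspension give
\begin{equation}\label{rel}
K^*(X,M';\sigma)\simeq K^*(I\times M,\partial I\times M)\simeq K^{*-1}(M).
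\end{equation}
The resulting map $i_!:K^{*-1}(M)\to K^*(X,\sigma)$ is the push-forward from $\{0\}\times M$.

\head{Theorem.} \textit{For $*=0,1$ the sequence}
\[
K^{*-1}(M)\xrightarrow{\,1-\lambda\,}K^{*-1}(M)\xrightarrow{\ i_!\ }K^*(X,\sigma)\longrightarrow K^*(M)\xrightarrow{\,1-\lambda\,}K^*(M)
\]
\textit{is exact, so that $K^*(X,\sigma)$ is the extension \eqref{ext}. Furthermore $[Q_\xi]=i_![\xi]$.}

\pf Take the exact sequence of the pair $(X,M')$. Identify the relative groups by \eqref{rel}, and identify the groups of $M'$ with $K^*(M)$ by using $E$ at $y=\frac12$. By \eqref{glue}, a class $x$ on $M'$ pulls back to $x$ at the end $y=\frac12$ and to $\lambda x$ at the end $y=-\frac12$. Up to an overall sign, the coboundary of $(I\times M,\partial I\times M)$ takes the difference of the two ends. By naturality, the coboundary of $(X,M')$ is $\pm(1-\lambda)$. This proves exactness.

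For $y\in I$, \eqref{block} gives $|Q_y|\geq\frac12$ on every block except $W_{0,0}$, where $Q_y=y$. Thus $F$ is invertible over $M'$, and $[Q_\xi]$ is the image of a relative class. Let $f(u)=2u$ on $I$ and $f(u)=\mathrm{sign}(u)$ elsewhere. The linear homotopy from $F_y$ to $f(Q_y)$ consists of continuous functions of $F_y$ that fix $\pm1$ and preserve signs. It therefore preserves the relative class. Now $f(Q_y)$ equals $2y$ on the subbundle $W_{0,0}\otimes\xi\simeq\xi$, and is an involution on its complement. Hence
\[
-\exp\big(\pi if(Q_y)\big)=(-e^{2\pi iy}1_\xi)\oplus1,
\]
which is the suspension of $[\xi]$.\done

In particular, $[Q_\xi]=[Q_{\xi'}]$ exactly when $[\xi]-[\xi']\in(1-\lambda)K^0(M)$, and the supercharges generate the subgroup $K^0(M)/(1-\lambda)K^0(M)$. If $M=S^2$ and $\lambda$ has degree $d>0$, then $K^1(X,\sigma)=\Z\oplus\Z_d$ and $[Q_\xi]=(\mathrm{rk}\,\xi,\ \deg\xi\bmod d)$.

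\section{The superconnection character}

\head{4.1.} Choose unitary connections on $\lambda$ and $\xi$, with curvatures $\beta$ and $R_\xi$. They induce a connection $\nabla$ on $E$ with curvature $R=N\beta+R_\xi$. We use the Chern forms $\ch(\xi)=\mathrm{tr}\exp(-R_\xi/2\pi i)$ and $\ch(\lambda)=\exp(-\beta/2\pi i)$.

Over $\R\times M$, the Quillen superconnection \cite{Qu} of the family is
\[
\mathbb A_t=\sqrt t\,\chi Q+\nabla,\qquad t>0.
\]
The symbol $\chi$ satisfies $\chi^2=1$, commutes with operators and anticommutes with odd forms. Let $\sTr$ be the trace of the coefficient of $\chi$, and let $\varphi$ divide forms of degree $2j+1$ by $(2\pi i)^j$. The normalized character is $\vartheta_t=\pi^{-1/2}\varphi(\sTr\,e^{-\mathbb A_t^2})$.

\head{Proposition.} \textit{With $\rho_t(u)=\sqrt{t/\pi}\,e^{-tu^2}$,}
\begin{equation}\label{theta}
\vartheta_t=dy\wedge\sum_{k\in\Z}\rho_t(k+y)\,\ch(\lambda)^k\,\ch(\xi).
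\end{equation}

\pf We have $\mathbb A_t^2=tQ^2-\sqrt t\,\chi\psi_0\,dy+R$. The three terms commute, since $Q^2$ and $N$ are scalar on each block, and the middle term has square zero. Therefore
\[
\sTr\,e^{-\mathbb A_t^2}=\sqrt t\,dy\wedge\Tr\big(\psi_0\,e^{-tQ^2}e^{-R}\big).
\]
The trace converges absolutely, by the dimension formula in 3.1 and because $e^{-k\beta}$ is a polynomial in $k$. By \eqref{block}, only the blocks with $m=0$ contribute.\done

\head{4.2.} Let $s$ be a section of $\R\to\T$ with finitely many jumps. By \eqref{theta}, $s^*\vartheta_t$ is a finite sum of terms $g(y)\,dy\wedge\omega$, with $g$ piecewise continuous and $\omega$ a closed form on $M$. Such a term is a closed current on $X$, with class $(\int_\T g)\,[dy]\wedge[\omega]$. The target of the character in \cite{HM} is the quotient of $H^{\mathrm{odd}}(X,\mathbb Q)$ by
\[
\mathcal N=[dy]\wedge\ch\big((1-\lambda)K^0(M)\big).
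\]
We write $\mathcal N_\R$ for the real span of $\mathcal N$.

For $y\notin\Z$, the form \eqref{theta} has the primitive
\[
\tau_t(y)=\sum_{k\in\Z}\varepsilon_t(k+y)\,\ch(\lambda)^k\,\ch(\xi),\qquad\varepsilon_t(u)=-\mathrm{sign}(u)\int_{|u|}^\infty\rho_t(v)\,dv.
\]
This is the transgression form between the times $t$ and $\infty$. When $s$ is continuous at $0$, let $b_t$ be the sum of the jumps of $\tau_t\circ s$ at the discontinuities of $s$, each jump being the right limit minus the left limit. It is a closed form on $M$.

\head{Theorem.} \textit{Let $t>0$.}
\begin{enumerate}
\item[(a)] \textit{For every $s$, we have $[s^*\vartheta_t]\equiv[dy]\wedge\ch(\xi)$ modulo $\mathcal N_\R$.}
\item[(b)] \textit{If $s$ is continuous at $0$, the class $[s^*\vartheta_t]+[dy]\wedge[b_t]$ is rational and equals $[dy]\wedge\ch(\xi)$ in $H^{\mathrm{odd}}(X,\mathbb Q)/\mathcal N$, independently of $s$ and $t$. Since $b_t\to0$, the same holds for $\lim_{t\to\infty}[s^*\vartheta_t]$.}
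\end{enumerate}

\pf Since $1-\lambda$ divides $\lambda^k-1$ in $K^0(M)$, all the classes $[dy]\wedge\ch(\lambda^k\otimes\xi)$ are congruent modulo $\mathcal N$. By \eqref{theta},
\[
[s^*\vartheta_t]=[dy]\wedge\sum_kc_k\,\ch(\lambda^k\otimes\xi),\qquad c_k=\int_{s(\T)}\rho_t(k+y)\,dy.
\]
The integer translates of $s(\T)$ tile $\R$, so $\sum_kc_k=\int_\R\rho_t=1$. This proves (a).

For (b), the integral over $\T$ of the derivative of $\tau_t\circ s$, plus the sum of all its jumps, is zero. The function $\varepsilon_t$ jumps by $-1$ at the origin, so the jump of $\tau_t\circ s$ at $0$ is $-\ch(\lambda)^{-s(0)}\ch(\xi)$. The other jumps add up to $b_t$. Hence
\[
[s^*\vartheta_t]+[dy]\wedge[b_t]=[dy]\wedge\ch(\lambda^{-s(0)}\otimes\xi).
\]
Finally, $|\varepsilon_t(u)|$ decreases to $0$ as $t\to\infty$ for $u\ne0$, so $b_t\to0$ by dominated convergence.\done

\head{4.3.} The term $b_t$ cannot be omitted from (b) at any finite time. Take $M=S^2$, $\lambda$ of degree one, $\xi$ the trivial line bundle, and $s(\T)=[a,a+1)$. Then
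\[
[s^*\vartheta_t]=[dy]\wedge\big(1+\kappa(a)\,c_1(\lambda)\big),\qquad\kappa(a)=\sum_kk\int_a^{a+1}\rho_t(k+y)\,dy.
\]
The function $\kappa$ is continuous and satisfies $\kappa(a+1)=\kappa(a)-1$, so it takes every real value. The plain pull-back is thus in general neither rational nor independent of $s$ modulo $\mathcal N$. For this reason the theorem in \cite[6.2]{HM} has to be read as (a) or as (b).

\end{document}
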